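\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\vep{\varepsilon}
\def\La{\Lambda}
\def\pa{\partial}
\def\les{\lesssim}
\def\KL{\mathcal K_\Lambda}
\def\Kl{K_{\rm lin}}
\def\Kd{K_{\rm dat}}
\def\bb{\mathbf b}
\def\jz{\langle z\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\Lip}{Lip}
\allowdisplaybreaks

\begin{document}

\title{A short proof of global existence for the 3D relativistic\\ Vlasov--Maxwell system with large Maxwell field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wei and Yang on global existence and decay for the relativistic Vlasov--Maxwell system with small density distribution and arbitrarily large Maxwell field. We write the field as a superposition of the fields of single particles and control it by one estimate on the volume of the particles near a given point. The global bound then closes in a single weighted supremum norm, without derivatives. The decay exponent required of the initial distribution improves from $q>9$ to $q>8$, which is optimal up to the endpoint. We also show that $C^1$ regularity needs a qualitative condition on $\nabla f_0$ that is missing from the original statement.
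\end{abstract}

\section{Introduction}

We consider the relativistic Vlasov--Maxwell (RVM) system
\begin{equation}\label{RVM}
\begin{cases}
\pa_tf+\hat v\cdot\nabla_xf+(E+\hat v\times B)\cdot\nabla_vf=0,\\
\pa_tE-\curl B=-4\pi j,\qquad \Div E=4\pi\rho,\\
\pa_tB+\curl E=0,\qquad \Div B=0,\\
(E,B,f)|_{t=0}=(E_0,B_0,f_0)
\end{cases}
\end{equation}
for $t\ge0$ and $x,v\in\R^3$, where
\[
\gamma=\sqrt{1+|v|^2},\qquad \hat v=\frac v\gamma,\qquad \rho=\int_{\R^3}f\,dv,\qquad j=\int_{\R^3}\hat vf\,dv.
\]
The data are called admissible if they satisfy the two divergence equations.

Local classical solutions go back to Wollman \cite{Wo} and global weak solutions to DiPerna--Lions \cite{DL}. Glassey--Strauss \cite{GS86,GS89} proved the basic continuation criteria, see also \cite{LS}. The recent preprint \cite{OAI} announces global regularity for large smooth data with compactly supported $f_0$. Its statement gives no decay rates, and we do not use it.

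Global solutions that decay were first obtained by Glassey--Strauss \cite{GS87} for small compactly supported data. Rein \cite{Re} treated perturbations of decaying solutions, Schaeffer \cite{Sc} allowed unbounded momenta, and Bigorgne \cite{B1} and Wang \cite{Wa} removed all support conditions. Wei--Yang \cite{WY} then showed that the Maxwell field may be large and that only a weighted $C^0$ norm of $f_0$ has to be small. Bigorgne \cite{B2} later gave a vector field proof for large Maxwell fields, which requires more regular data.

Our purpose is to give a simpler proof of the theorem of \cite{WY}, in the following form.

\begin{thm}\label{main}
Let $(E_0,B_0,f_0)$ be admissible, with $E_0,B_0\in C^2$, $f_0\in C^1$ and
\begin{equation}\label{data}
\begin{split}
|\nabla^kE_0(x)|+|\nabla^kB_0(x)|&\le M(1+|x|)^{-2-k},\qquad k=0,1,2,\\
0\le f_0(x,v)&\le\vep_0(1+|x|+|v|)^{-q},
\end{split}
\end{equation}
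where $M>1$ and $q>8$. If $\vep_0$ is small enough in terms of $M$ and $q$ alone, then \eqref{RVM} has a global solution with
\begin{align}
|E(t,x)|+|B(t,x)|&\le CM(1+|t-|x||)^{-1}(1+t+|x|)^{-1},\label{decK}\\
\int_{\R^3}f(t,x,v)\,dv&\le C(M,q)\,\vep_0(1+t+|x|)^{-3},\label{decrho}
\end{align}
where $C$ is an absolute constant. The solution is $C^1$, and the estimates hold everywhere, provided that for some $\nu>4$
\begin{equation}\label{D}
\sup_{|x|\le L,\ v\in\R^3}\gamma^\nu|\nabla_{x,v}f_0|<\infty\qquad\text{for every }L.
\end{equation}
Without \eqref{D}, the fields are continuous, \eqref{RVM} holds in the sense of distributions, and \eqref{decrho} holds almost everywhere.
\end{thm}

Two remarks compare this with \cite{WY}.

\begin{Remark}
The theorem of \cite{WY} assumes $q>9$ and asserts $C^1$ regularity without \eqref{D}. Read literally, that assertion is false. Proposition \ref{counter} gives smooth data satisfying \eqref{data}, even with $\nabla f_0$ bounded, for which no $C^1$ solution satisfies \eqref{decK}. In \cite{WY} the regularity comes from the convergence theorem of \cite{GS89}, which is quoted there without hypotheses on the data. Condition \eqref{D} is purely qualitative: neither the threshold for $\vep_0$ nor the constants in \eqref{decK} and \eqref{decrho} depend on it. Apart from this correction, Theorem \ref{main} contains the theorem of \cite{WY}.
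\end{Remark}

\begin{Remark}
The theorem fails for $q<8$, see Remark \ref{sharp}.
\end{Remark}

As in \cite{GS87,WY}, we construct the solution by iteration. Write $K=(E,B)$, $|K|=|E|+|B|$ and
\[
w_-=1+|t-|x||,\qquad w_+=1+t+|x|,\qquad \|K\|=\sup_{t,x}w_-w_+|K|.
\]
Let $\KL$ be the set of locally Lipschitz fields on $[0,\infty)\times\R^3$ with $\|K\|\le\La$. For $K\in\KL$, the characteristic with label $z=(x_0,v_0)$ solves
\begin{equation}\label{char}
\dot X=\hat V,\qquad \dot V=F:=E(s,X)+\hat V\times B(s,X),\qquad (X,V)(0)=z.
\end{equation}
This flow preserves Lebesgue measure (Liouville's theorem). It transports $f_0$ to a function $f$, whose charge and current generate a new field $K^*$. The main task is to show that $\|K^*\|\le\La$.

The obstacle is a logarithm. A particle drifts by about $\log t$ from free motion, so a direct count gives only $\rho\les t^{-3}\log^3t$. To remove this loss, \cite{WY} propagates a second norm of Lipschitz type, using the Glassey--Strauss decomposition of the derivatives of the field. Our observation is that the field bound does not need a pointwise bound on $\rho$. Whether a particle is within $\delta t$ of a given point at time $t$ is essentially decided by time $1/\delta$. Counting the particles at that earlier time costs a power of $\log(1/\delta)$ instead of $\log t$, and this is integrable against the Coulomb singularity. Hence $\|K\|\le\La$ alone implies $\|K^*\|\le\La$. The same count gives a H\"older estimate for the field, which is used only afterwards, to prove \eqref{decrho}.

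Several ingredients come from earlier work. The norm, the bounds on a single characteristic, the sorting of particles by the size of their labels and the comparison of two characteristics in Proposition \ref{rho} are from \cite{WY}. The first bound in Lemma \ref{vel} is from \cite{Sc}. Formula \eqref{rep} is the representation of \cite{GS86} written in particle labels, and the logarithmic Gronwall argument in Section \ref{S6} also follows \cite{GS86}. For the Vlasov--Poisson system, Flynn--Ouyang--Pausader--Widmayer \cite{FOPW} closed the sharp field bound without derivatives by a related method, combining a decomposition into scales with the continuity equation. We prove everything that we use, except for the classical formulas of Kirchhoff and Li\'enard--Wiechert. In particular we do not rely on \cite{GS89}.

Section \ref{S2} treats single characteristics and Section \ref{S3} contains the counting estimate. We bound the field in Section \ref{S4} and the charge density in Section \ref{S5}. Section \ref{S6} constructs the solution and gives the counterexample.

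\section{Bounds on the characteristics}\label{S2}

From now on $K\in\KL$, $\La\ge M$, $\vep_0\le1$ and
\[
\eta=\tfrac17\min\{1,q-8\},\qquad \jz=1+|x_0|+|v_0|,\qquad \Omega_R=\{z:\jz\le R\},\quad R\ge2.
\]
In Sections \ref{S2}--\ref{S5}, implicit constants depend only on $\La$ and $q$. We first show that the energy of a particle changes by at most a bounded factor.

\begin{Lem}\label{energy}
Along every characteristic,
\[
\gamma(0)\les\gamma(t)\les\gamma(0),\qquad \int_0^\infty\Big|\frac{d\hat V}{ds}\Big|\,ds\les\gamma(0)^{\eta-1}.
\]
\end{Lem}

\begin{proof}
The function $u(s)=s-|X(s)|$ satisfies
\begin{equation}\label{u}
\dot u\ge1-|\hat V|\ge\tfrac12\gamma^{-2}.
\end{equation}
Let $G=\max_{[0,t]}\gamma$. We have $|K(s,X)|\le\La(1+|u|)^{-1}(1+s)^{-1}$, and $(1+s)^{-1}\in L^p$ for every $p>1$. By H\"older's inequality and \eqref{u},
\[
\int_0^t|K(s,X)|\,ds\les\Big(\int_0^t\frac{ds}{(1+|u|)^{2/\eta}}\Big)^{\eta/2}\les\Big(G^2\int_\R\frac{du}{(1+|u|)^{2/\eta}}\Big)^{\eta/2}\les G^\eta.
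\]
Since $|\dot\gamma|\le|K|$, we get $G\le\gamma(s)+CG^\eta$, and hence $G\les\gamma(s)$, for all $s\le t$. This proves the first claim. The second follows because
\begin{equation}\label{acc}
\frac{d\hat V}{ds}=\frac{F-(\hat V\cdot F)\hat V}{\gamma}
\end{equation}
has length at most $|K|/\gamma$.
\end{proof}

Next we compare a characteristic with a ray through the origin. In \eqref{ray} the logarithm involves only the earlier of the two times.

\begin{Lem}
Let $z\in\Omega_R$ and $Y(s)=X(s)-s\hat V(s)$. For $0<\tau\le t$,
\begin{align}
|Y(t)|&\les R\log(R+t),\label{drift}\\
\Big|\frac{X(\tau)}\tau-\frac{X(t)}t\Big|+\Big|\hat V(\tau)-\frac{X(t)}t\Big|&\les\frac{R\log(R+\tau)}\tau.\label{ray}
\end{align}
\end{Lem}

\begin{proof}
By \eqref{acc}, \eqref{u} and Lemma \ref{energy},
\[
|\dot Y|\le\frac{s|K|}\gamma\les\frac1{\gamma(1+|u|)}\les\frac{R\,\dot u}{1+|u|}.
\]
As $|Y(0)|\le R$ and $-R\le u\le t$ on $[0,t]$, this gives \eqref{drift}. Now integrate $\frac d{ds}(X/s)=-Y/s^2$ over $[\tau,t]$ and use
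\[
\int_\tau^\infty\frac{\log(R+s)}{s^2}\,ds\le\frac{\log(R+\tau)+1}\tau.
\]
This bounds the first term in \eqref{ray}. The second differs from it by at most $|Y(\tau)|/\tau$.
\end{proof}

\section{Non-concentration of the density distribution}\label{S3}

We need the volume of the momenta whose velocities lie in a given ball.

\begin{Lem}\label{vel}
For $P\ge1$, $\delta>0$ and $\xi\in\R^3$,
\[
\meas\{v:\gamma\le P,\ |\hat v-\xi|\le\delta\}\les\min\{P^5\delta^3,P^3\delta^2\}\le P^{3+2\eta}\delta^{2+\eta}.
\]
\end{Lem}

\begin{proof}
The first bound follows from $dv=\gamma^5d\hat v$. For the second, on each sphere $|v|=\text{const}\le P$ the set lies in the ball $|v-\gamma\xi|\le P\delta$, so it has area $O(P^2\delta^2)$. Integrate over the radius.
\end{proof}

The following estimate is the heart of the proof.

\begin{Prop}\label{key}
For $t\ge0$, $x\in\R^3$ and $0<\delta\le1$,
\[
\meas\{z\in\Omega_R:|X(t)-x|\le\delta(R+t)\}\les R^{6+2\eta}\delta^{2+\eta}\log^6(R/\delta).
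\]
\end{Prop}

\begin{proof}
If $t\le R$, Liouville's theorem at time $t$ and Lemma \ref{energy} give the bound $C(\delta R)^3R^3$, which suffices. If $t\ge R$, put
\[
\tau=\min\{t,R/\delta\},\qquad \xi=x/t,\qquad \ell=\log(R/\delta),
\]
so that $\delta\tau\le R$ and $\log(R+\tau)\le2\ell$. A particle in our set has $|X(t)/t-\xi|\le2\delta$. We claim that at time $\tau$
\[
|X(\tau)-\tau\xi|\les\delta\tau\ell,\qquad |\hat V(\tau)-\xi|\les R\ell/\tau,\qquad \gamma(\tau)\les R.
\]
The first bound is immediate if $\tau=t$. Otherwise $R=\delta\tau$ and it follows from \eqref{ray}. The second follows from \eqref{ray} and $\delta\le R/\tau$, and the third from Lemma \ref{energy}. By Liouville's theorem at time $\tau$ and Lemma \ref{vel}, the measure is at most a constant times
\[
(\delta\tau\ell)^3R^{3+2\eta}(R\ell/\tau)^{2+\eta}=\delta^{2+\eta}(\delta\tau)^{1-\eta}R^{5+3\eta}\ell^{5+\eta}\les\delta^{2+\eta}R^{6+2\eta}\ell^6.\qedhere
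\]
\end{proof}

Since $2+\eta>2$, we can integrate singularities slightly stronger than Coulomb's.

\begin{Prop}\label{int}
Let $d=|X(t)-x|$. For $0\le p\le2+\eta/2$,
\[
\int_{|x_0-x|\le t}\jz^{2+3\eta}\,d^{-p}f_0(z)\,dz\les\vep_0w_+^{-p}.
\]
\end{Prop}

\begin{proof}
Sum Proposition \ref{key} over dyadic $\delta\le1$, and use $\meas\Omega_R\les R^6$ where $d>R+t$. This gives
\[
\int_{\Omega_R}d^{-p}\,dz\les R^{6+3\eta}(R+t)^{-p}.
\]
If some $z\in\Omega_R$ has $|x_0-x|\le t$, then $w_+\le2(R+t)$. So the shell $R/2\le\jz\le R$ contributes $O(\vep_0R^{8+6\eta-q}w_+^{-p})$. This is summable over dyadic $R$.
\end{proof}

\section{Bound for the Maxwell field}\label{S4}

Let $\Kl=(\mathcal E,\mathcal B)$ solve the free wave equation with Cauchy data $(E_0,\curl B_0)$ and $(B_0,-\curl E_0)$. Define
\begin{equation}\label{pot}
K^*=\Kl+(-\nabla\phi-\pa_tA,\ \curl A),\qquad (\phi,A)=\int_{|y-x|\le t}(\rho,j)(t-|y-x|,y)\frac{dy}{|y-x|}.
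\end{equation}
Then $K^*$ satisfies the wave equations and the Cauchy data dictated by Maxwell's equations, and $\pa_t\rho+\Div j=0$. So for admissible data $K^*$ is the solution of Maxwell's equations with sources $(\rho,j)$. None of our estimates uses admissibility.

Fix $(t,x)$. A particle meets the backward light cone of $(t,x)$ exactly when $|x_0-x|\le t$. It does so at a unique retarded time $s$, given by $t-s=|x-X(s)|$. Set
\[
r=t-s,\qquad n=\frac{x-X(s)}r,\qquad \kappa=1-n\cdot\hat V(s),
\]
and evaluate $V$, $\gamma$, $F$ and $K$ at this crossing. Note that
\begin{equation}\label{kappa}
\tfrac12\gamma^{-2}\le\kappa\le2,\qquad |n-\hat V|^2\le2\kappa.
\end{equation}
The derivative of $\tau+|x-X(\tau)|$ at $\tau=s$ is $\kappa$. Liouville's theorem therefore gives the usual flux formula for the change of variables $z\mapsto(y,v)=(X(s),V(s))$:
\begin{equation}\label{flux}
f_0(z)\,dz=\kappa\,f(t-|y-x|,y,v)\,dy\,dv.
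\end{equation}
Thus
\[
(\phi,A)=\int_{|x_0-x|\le t}\frac{(1,\hat V)}{\kappa r}f_0\,dz.
\]
The integrand is the Li\'enard--Wiechert potential of a unit charge. Its field is \cite[\S14.1]{Ja}
\[
E=\frac{n-\hat V}{\gamma^2\kappa^3r^2}+\frac{n\times\big((n-\hat V)\times\frac{d\hat V}{ds}\big)}{\kappa^3r},\qquad B=n\times E.
\]
Put $b(n,v)=(n-\hat v)/(1-n\cdot\hat v)$ and $\bb=(b,n\times b)$. Then this field equals $T_z+S_z$, where
\[
T_z=\frac{\bb}{\gamma^2\kappa^2r^2},\qquad S_z=\frac{(F\cdot\nabla_v)\bb}{\kappa r},\qquad
\nabla_vb=\frac1\gamma\Big(b\otimes(b+\hat v)-\frac{I-\hat v\otimes\hat v}\kappa\Big).
\]
Differentiating the indicator of $\{|x_0-x|\le t\}$ produces one more term, and we obtain
\begin{equation}\label{rep}
K^*=\Kl+\Kd+K_T+K_S,
\end{equation}
where
\[
\Kd=t\int_{S^2}\int_{\R^3}\bb(n,v)f_0(x-tn,v)\,dv\,dn,\qquad (K_T,K_S)=\int_{|x_0-x|\le t}(T_z,S_z)f_0\,dz.
\]
The computation holds for each particle in the sense of distributions, and the bounds below justify integrating it in $z$. By \eqref{kappa},
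\begin{equation}\label{kernel}
|\bb|\les\kappa^{-1/2}\les\gamma,\qquad |\nabla_v\bb|\les(\gamma\kappa)^{-1}\les\gamma.
\end{equation}

We begin with the two terms that depend only on the data.

\begin{Lem}\label{lin}
There is an absolute constant $C_0\ge1$ such that
\[
\|\Kl\|\le C_0M,\qquad |\nabla_x\Kl|\les w_-^{-2}w_+^{-1},\qquad |\Kd|\les\vep_0w_-^{-2}w_+^{-1}.
\]
\end{Lem}

\begin{proof}
Let $I_k$ be the mean of $(1+|y|)^{-k}$ over the sphere $|y-x|=t$. With $\lambda_\pm=|t\pm|x||$ we have
\[
I_k=\frac1{2t|x|}\int_{\lambda_-}^{\lambda_+}\frac{\lambda\,d\lambda}{(1+\lambda)^k}.
\]
Hence $I_{k+1}\le I_k/w_-$ and
\[
I_2\le\frac{\lambda_+(\lambda_+-\lambda_-)}{2t|x|w_-w_+}\le\frac2{w_-w_+},\qquad tI_3\le\frac{\lambda_+-\lambda_-}{2|x|w_-w_+}\le\frac1{w_-w_+}.
\]
Kirchhoff's formula gives $|\Kl|\le CM(I_2+tI_3)$ and $|\nabla_x\Kl|\le CM(I_3+tI_4)$. Finally $\int\gamma f_0(y,v)\,dv\les\vep_0(1+|y|)^{-4}$, so $|\Kd|\les\vep_0tI_4$.
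\end{proof}

We now bound the field of one particle by its present distance $d=|X(t)-x|$.

\begin{Lem}\label{one}
If $|x_0-x|\le t$, then $d\le2r$ and
\[
|T_z|\les\jz^{1+2\eta}d^{-2},\qquad |S_z|\les\jz^{2+\eta}|K(s,X(s))|\,d^{-1}\les\jz^{2+\eta}w_-^{-1}d^{-1}.
\]
\end{Lem}

\begin{proof}
We have $X(t)-x=\int_s^t(\hat V(\tau)-n)\,d\tau$, so $d\le2r$. Moreover, by Lemma \ref{energy} and \eqref{kappa},
\[
d\les r(\gamma^{\eta-1}+\kappa^{1/2})\les\gamma^\eta\kappa^{1/2}r.
\]
Insert this into the bounds $|T_z|\les\gamma^{-2}\kappa^{-5/2}r^{-2}$ and $|S_z|\les\gamma^{-1}\kappa^{-2}|K|r^{-1}$ from \eqref{kernel}, and use $\kappa^{-3/2}\les\gamma^3$ and $\gamma\les\jz$. For the last inequality, $|x-X(s)|=t-s$ implies
\begin{equation}\label{tri}
s+|X(s)|\ge|t-|x||,
\end{equation}
so that $|K(s,X(s))|\le\La/w_-$.
\end{proof}

We now fix $\La=2C_0M$, and the field bound closes.

\begin{Prop}\label{close}
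If $\vep_0$ is small enough in terms of $M$ and $q$, then $\|K^*\|\le\La$ for all $K\in\KL$.
\end{Prop}

\begin{proof}
Lemma \ref{one} and Proposition \ref{int} give $|K_T|\les\vep_0w_+^{-2}$ and $|K_S|\les\vep_0w_-^{-1}w_+^{-1}$. Together with Lemma \ref{lin}, this yields $\|K^*\|\le C_0M+C(\La,q)\vep_0$.
\end{proof}

\section{Decay of the charge density}\label{S5}

To prove \eqref{decrho} we need some continuity of the field inside the light cone, and a crude estimate is enough. Write $\pa=\nabla_{t,x}$. Since $\pa s=(1,-n)/\kappa$,
\begin{equation}\label{ds}
|\pa s|+|\pa r|+r|\pa n|\les\kappa^{-1},\qquad |\pa V|\les\kappa^{-1}|K|.
\end{equation}
By the explicit formulas, a further derivative in $n$ or $v$ worsens the bounds $\kappa^{-1/2}$ and $(\gamma\kappa)^{-1}$ in \eqref{kernel} by at most a factor $C/\kappa$. Therefore
\begin{equation}\label{coef}
\bb/(\gamma^2\kappa^2)\ \text{ and }\ \nabla_v\bb/\kappa\ \text{ are $O(\gamma^3)$, and their derivatives in $(n,v)$ are $O(\gamma^5)$.}
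\end{equation}
In particular
\begin{equation}\label{dT}
|T_z|\les\gamma^3r^{-2},\qquad |\pa T_z|\les\gamma^5\kappa^{-1}r^{-3}(1+r|K|).
\end{equation}

\begin{Lem}\label{osc}
There is $\alpha=\alpha(q)\in(0,1)$ such that for $t\ge1$, $0<\sigma\le1$ and $|x|,|x'|\le(1-\sigma)t$,
\[
|K^*(t,x)-K^*(t,x')|\les\sigma^{-2}(1+|x-x'|)\,t^{-2-\alpha}.
\]
\end{Lem}

\begin{proof}
Let $\mu=\eta/28$, $\alpha=\mu\eta$ and $h=|x-x'|$. In the ball $|y|\le(1-\sigma)t$ we have $|K^*|\les\sigma^{-1}t^{-2}$, so we may assume that $t$ is large and $\sigma\ge t^{-\mu}$. Lemma \ref{lin} takes care of $\Kl$ and $\Kd$. By Lemma \ref{one} and the spare factor $\jz^\eta$ in Proposition \ref{int}, the particles with $\jz\ge t^\mu$ contribute $O(\sigma^{-1}t^{-2-\mu\eta})$ to $K_T+K_S$ at each of the two points.

Now let $\jz\le t^\mu$, and let $y$ be any point of the ball. Then $|x_0-y|<t$. By \eqref{tri} the retarded time for $(t,y)$ satisfies $s\gtrsim t^{1-\mu}$, and then $s-|X(s)|\gtrsim t^{1-3\mu}$ by \eqref{u}. Hence $|K(s,X(s))|\les t^{4\mu-2}$. By Lemma \ref{one} and Proposition \ref{int}, these particles contribute $O(t^{4\mu-3})$ to $K_S$.

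For the same particles $r|K|\les1$, so \eqref{dT} gives
\[
|T_z(t,y)|\les t^{7\mu}|y-X(t)|^{-2},\qquad |\nabla_yT_z(t,y)|\les t^{7\mu}|y-X(t)|^{-3}.
\]
Let $d$ and $d'$ be the distances from $X(t)$ to $x$ and $x'$. We use the second bound if $2h\le\min\{d,d'\}$ and the first otherwise. In both cases
\[
|T_z(t,x)-T_z(t,x')|\les t^{7\mu}h^{\eta/2}\big(d^{-2-\eta/2}+d'^{\,-2-\eta/2}\big).
\]
By Proposition \ref{int}, the integral of this against $f_0$ is $O(h^{\eta/2}t^{-2-\eta/4})$.
\end{proof}

Two particles that meet at a late time have therefore felt almost the same force, and their logarithmic drifts cancel.

\begin{Prop}\label{rho}
If $K\in\KL$ and $K=K^*$, then $\rho\les\vep_0w_+^{-3}$.
\end{Prop}

\begin{proof}
Take two characteristics with labels in $\Omega_R$ and $X_1(t)=X_2(t)=x$. We claim that
\begin{equation}\label{spread}
t|\hat V_1(t)-\hat V_2(t)|=|Y_1(t)-Y_2(t)|\les R\log R.
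\end{equation}
By \eqref{u} and Lemma \ref{energy}, $|X_i(s)|\le R+(1-2\sigma)s$ with $\sigma=cR^{-2}$ and a small constant $c>0$. Put $t_0=\sigma^{-5/\alpha}$. For $s\le t_0$, \eqref{drift} gives $|Y_i(s)|\les R\log R$, which settles the case $t\le t_0$.

For $t_0\le s\le t$ we have $|X_i(s)|\le(1-\sigma)s$, and by \eqref{ray}
\[
|X_1(s)-X_2(s)|+s|\hat V_1(s)-\hat V_2(s)|\les R\log(R+s).
\]
The right side of \eqref{acc} is linear in $K$ with bounded coefficients. As functions of $\hat V$ on the ball $\{\gamma\les R\}$, these coefficients have Lipschitz constant $O(R)$. So Lemma \ref{osc} and $|K(s,X_2)|\les R^2s^{-2}$ give
\[
|\dot Y_1-\dot Y_2|\les s|K(s,X_1)-K(s,X_2)|+sR\,|K(s,X_2)|\,|\hat V_1-\hat V_2|\les R^5s^{-1-\alpha/2}.
\]
The integral of the right side over $s\ge t_0$ is $O(1)$. This proves \eqref{spread}.

By \eqref{spread} and Lemma \ref{vel}, the momenta at $(t,x)$ of the particles from $\Omega_R$ fill a set of measure at most a constant times
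\[
\min\{R^3,\ R^5(R\log R/t)^3\}\les R^8(\log R)^3(R+t)^{-3}.
\]
This set is empty unless $w_+\le2(R+t)$. Summing over dyadic shells, we get
\[
\rho\les\vep_0w_+^{-3}\sum_RR^{8-q}(\log R)^3\les\vep_0w_+^{-3}.\qedhere
\]
\end{proof}

\begin{Remark}\label{sharp}
Let $6<q<8$ and $f_0=\vep(1+|x|^2+|v|^2)^{-q/2}$. Let $E_0$ be the Coulomb field of $f_0$, and $B_0=0$. Suppose that a $C^1$ solution satisfies \eqref{decK}. The particles with $|x_0|\le R\le|v_0|\le2R$ have total charge of order $\vep R^{6-q}$. Section \ref{S2} is valid for any $\eta\in(0,1)$, and shows that for large $t$ they lie in a shell $||x|-t|\les R^{-2}t$. Hence $\sup t^3\rho\gtrsim\vep R^{8-q}$ for every $R$, and \eqref{decrho} fails.
\end{Remark}

\section{Proof of the main theorem}\label{S6}

The decay estimates are now in place. It remains to find a fixed point of $K\mapsto K^*$ and to determine its regularity. This is a problem on bounded sets, for which \cite{WY} refers to \cite{GS89}. Fix $L\ge1$, allow constants to depend on $L$, and let
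\[
\Gamma_\tau=\{(t,x):0\le t\le\tau,\ t+|x|\le L\}.
\]
Backward cones and backward characteristics from $\Gamma_\tau$ stay in $\Gamma_\tau$. Lemma \ref{energy} gives $f\les\gamma^{-q}$, so $\int\gamma^5f\,dv\les1$ because $q>8$. By \eqref{flux}, for every function $g\ge0$,
\begin{equation}\label{loc}
\int_{|x_0-x|\le t}\frac{\gamma^5g(r)}{\kappa r^2}f_0\,dz\les\int_0^tg(r)\,dr.
\end{equation}
For a field $H$, let $\mathcal SH$ be obtained from $K_S$ by replacing $F$ with the Lorentz force of $H$, while keeping the characteristics of $K$. Thus $\mathcal S$ is linear and $K_S=\mathcal SK$.

\begin{Lem}\label{reg}
The following statements hold uniformly for $K\in\KL$.
\begin{enumerate}
\item[(i)] For $i=0,1$, the operator $\mathcal S$ preserves $C^i$, and $\|\mathcal SH\|_{C^i(\Gamma_t)}\les\int_0^t\|H\|_{C^i(\Gamma_\tau)}\,d\tau$. Hence $I-\mathcal S$ has a bounded inverse on $C^i(\Gamma_L)$.
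\item[(ii)] For $0<\delta\le1$ we can write $K_T=K_T'+K_T''$ with $\|K_T'\|_{C^1(\Gamma_L)}\les\log(2/\delta)$ and $\|K_T''\|_{C^0(\Gamma_L)}\les\delta$.
\item[(iii)] If \eqref{D} holds, then $\Kd$ and $K_T$ are $C^1$. With constants that depend also on \eqref{D},
\[
\|\Kd+K_T\|_{C^1(\Gamma_t)}\les1+\int_0^t\Lip(K;\Gamma_\tau)\,d\tau.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
(i) By \eqref{ds} and \eqref{coef}, the $i$-th derivatives in $(t,x)$ of the integrand of $\mathcal SH$ are bounded by
\[
C\gamma^5\kappa^{-1}r^{-2}\|H\|_{C^i(\Gamma_{t-r})}f_0,
\]
and we apply \eqref{loc}. Differentiating the domain adds an integral over the sphere $|x_0-x|=t$, of size $O(t\|H\|_{C^0(\Gamma_0)})$. To see that the result is continuous, cut the integral off smoothly to $r\ge\delta$ and $|v_0|\le1/\delta$. The truncated integral is $C^i$, and the same bounds show that it converges in $C^i$ as $\delta\to0$. The inverse is the Neumann series, since $\|\mathcal S^k\|\le C^k/k!$.

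(ii) Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define $K_T''$ by inserting $\chi(r/\delta)$ in the integral for $K_T$. Argue as in (i), using \eqref{dT} and \eqref{loc} with $g=r^{-1}\mathbf 1_{r\ge\delta}$ for $\pa K_T'$ and with $g=\mathbf 1_{r\le2\delta}$ for $K_T''$. The integral over the sphere is now $O(1)$.

(iii) Since $|\bb|\les\gamma$ and $\nu>4$, we may differentiate $\Kd$ under the integral sign. Gronwall's inequality for \eqref{char}, together with \eqref{D} and Lemma \ref{energy}, shows that
\[
\Lip\big(f(\cdot,\cdot,v);\Gamma_t\big)\les N(t)\gamma^{-\nu},\qquad N(t)=\exp\Big(C\int_0^t\Lip(K;\Gamma_\tau)\,d\tau\Big).
\]
By \eqref{flux},
\[
K_T''=\int_0^t\chi(r/\delta)\int_{S^2}\int_{\R^3}\frac{\bb}{\gamma^2\kappa}\,f(t-r,x-rn,v)\,dv\,dn\,dr,
\]
and the kernel is $O(\gamma)$. So $\pa K_T''$ is the sum of a continuous $O(1)$ term, coming from the endpoint $r=t$, and a term of size $O(\delta N(t))$. Letting $\delta\to0$ shows that $\pa K_T$ is a uniform limit of continuous functions. Taking $\delta=1/N(t)$ in (ii) gives the estimate.
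\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\vep_0$ as in Proposition \ref{close}, and first assume \eqref{D}. Set $K^{(0)}=0$ and $K^{(k+1)}=(K^{(k)})^*$. By Proposition \ref{close} and Lemma \ref{reg}, all iterates lie in $\KL\cap C^1$, and
\[
\|K^{(k+1)}\|_{C^1(\Gamma_t)}\les1+\int_0^t\|K^{(k)}\|_{C^1(\Gamma_\tau)}\,d\tau.
\]
So they are bounded in $C^1(\Gamma_L)$.

Let $K,\tilde K\in\KL$ have bounded Lipschitz constants on $\Gamma_L$. Their backward characteristics from $(t,x,v)$ end at labels with momenta within $\La L$ of $v$. Gronwall's inequality and \eqref{D} therefore give
\[
|f-\tilde f|(t,x,v)\les\gamma^{-\nu}\int_0^t\|K-\tilde K\|_{C^0(\Gamma_\tau)}\,d\tau.
\]
In the variables $(y,v)$ of \eqref{flux}, the kernels of $K_T$ and $K_S$ are $O(\gamma r^{-2})$ and $O(\gamma|K|r^{-1})$. Hence
\[
\|K^*-\tilde K^*\|_{C^0(\Gamma_t)}\les\int_0^t\|K-\tilde K\|_{C^0(\Gamma_\tau)}\,d\tau.
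\]
As $L$ is arbitrary, the iterates converge locally uniformly to some $K\in\KL$ with $K=K^*$. This equation reads
\begin{equation}\label{fix}
(I-\mathcal S)K=\Kl+\Kd+K_T.
\end{equation}
By Lemma \ref{reg} the right side is $C^1$, and then so is $K$. It follows that the flow and $f$ are $C^1$, and we have a classical solution of \eqref{RVM}. Estimate \eqref{decK} is the bound $\|K\|\le2C_0M$, and \eqref{decrho} is Proposition \ref{rho}.

If \eqref{D} fails, replace $f_0$ by $\chi(|v|/k)f_0$, which satisfies \eqref{D}. The construction of the fixed point did not use admissibility, so we obtain pairs $(K_k,f_k)$ that satisfy \eqref{decK} and \eqref{decrho} uniformly in $k$. Their terms $\Kd$ converge uniformly on $\Gamma_L$. Together with Lemma \ref{reg}(ii), this shows that for every $\delta>0$ the right sides of \eqref{fix} lie within $\delta$, in $C^0$, of a bounded subset of $C^1(\Gamma_L)$. By Lemma \ref{reg}(i) the same is true of the $K_k$, which are therefore equicontinuous.

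Along a subsequence, $K_k\to K$ locally uniformly and $f_k\to f$ weakly-$*$ in $L^\infty$, with $f_k\les\gamma^{-q}$. The Vlasov equation in divergence form, the identity \eqref{pot} and the two decay estimates all pass to the limit. The limiting data are admissible, so $(K,f)$ solves \eqref{RVM} in the sense of distributions.
\end{proof}

Finally we show that \eqref{D} cannot simply be dropped. The reason is that rapid oscillations carried by fast particles radiate a wave that focuses at the origin.

\begin{Prop}\label{counter}
For all $q>8$ and $\vep_0>0$ there are smooth admissible data satisfying \eqref{data} with $M=2$, and with $\nabla_{x,v}f_0$ bounded, such that \eqref{RVM} has no global $C^1$ solution with $\|K\|<\infty$.
\end{Prop}

\begin{proof}
Let $\varphi(x)\ge0$ be smooth, supported in $\frac12\le|x|\le9$ and equal to $1$ for $1\le|x|\le8$. Let $\psi(v)$ be smooth, odd and supported in $1<|v|<2$, with $|\psi|\le1$ and $\int\psi(v)v_1|v|^{-1}dv\ne0$. With $\omega_k=\lceil2^{qk}\rceil$, set
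\[
f_0=\vep\varphi(x)\Big(4^q\gamma^{-q}+\sum_{k\ge1}2^{-qk}\sin(\omega_k|x|)\,\psi(2^{-k}v)\Big).
\]
This function is smooth and nonnegative, and its gradient is bounded. Since $\psi$ is odd, its charge density is a multiple of $\varphi$. Let $E_0$ be the corresponding Coulomb field, and $B_0=0$. Then \eqref{data} holds for small $\vep$.

Suppose that there is a $C^1$ solution with $\|K\|<\infty$. By uniqueness for the linear equations, $K$ satisfies \eqref{fix}. Parts (i) and (ii) of Lemma \ref{reg} need neither smallness nor \eqref{D}. Applied with $\delta=h$, they show that $\Kd$ has modulus of continuity $O(h\log(2/h))$ on compact sets.

On the other hand, $\int_{S^2}b(n,v)\,dn$ is parallel to $v$ by symmetry. The component of $b$ along $v$ lies in $[-1,1]$ and tends to $-1$ for almost every $n$ as $|v|\to\infty$. So the integral is bounded and equals $-4\pi v/|v|+o(1)$. Hence for $1\le t\le8$ the first component of $\Kd(t,0)$ is
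\[
\vep t\sum_{k\ge1}c_k\sin(\omega_kt),\qquad c_k=2^{(3-q)k}(c+o(1)),\quad c\ne0.
\]
The interval $[1,8]$ is longer than the period $2\pi$ of this series. The modulus of continuity therefore forces its Fourier coefficients to satisfy $|c_k|\les\omega_k^{-1}\log\omega_k\les k2^{-qk}$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B1} L.~Bigorgne. Sharp asymptotic behavior of solutions of the 3d Vlasov--Maxwell system with small data. arXiv:1812.11897.

\bibitem{B2} L.~Bigorgne. Global existence and modified scattering for the solutions to the Vlasov--Maxwell system with a small distribution function. arXiv:2208.08360.

\bibitem{DL} R.~DiPerna and P.-L.~Lions. Global weak solutions of Vlasov--Maxwell systems. {\em Comm. Pure Appl. Math.}, 42:729--757, 1989.

\bibitem{FOPW} P.~Flynn, Z.~Ouyang, B.~Pausader and K.~Widmayer. Scattering map for the Vlasov--Poisson system. arXiv:2101.01390.

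\bibitem{GS86} R.~Glassey and W.~Strauss. Singularity formation in a collisionless plasma could occur only at high velocities. {\em Arch. Rational Mech. Anal.}, 92:59--90, 1986.

\bibitem{GS87} R.~Glassey and W.~Strauss. Absence of shocks in an initially dilute collisionless plasma. {\em Comm. Math. Phys.}, 113:191--208, 1987.

\bibitem{GS89} R.~Glassey and W.~Strauss. Large velocities in the relativistic Vlasov--Maxwell equations. {\em J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 36:615--627, 1989.

\bibitem{Ja} J.~D.~Jackson. {\em Classical Electrodynamics}. Third edition, Wiley, 1999.

\bibitem{LS} J.~Luk and R.~Strain. Strichartz estimates and moment bounds for the relativistic Vlasov--Maxwell system. {\em Arch. Ration. Mech. Anal.}, 219:445--552, 2016.

\bibitem{OAI} OpenAI. Global classical solutions of the three-dimensional relativistic Vlasov--Maxwell system. Preprint, September 2026, github.com/openai/math.

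\bibitem{Re} G.~Rein. Generic global solutions of the relativistic Vlasov--Maxwell system of plasma physics. {\em Comm. Math. Phys.}, 135:41--78, 1990.

\bibitem{Sc} J.~Schaeffer. A small data theorem for collisionless plasma that includes high velocity particles. {\em Indiana Univ. Math. J.}, 53:1--34, 2004.

\bibitem{Wa} X.~Wang. Propagation of regularity and long time behavior of the 3D massive relativistic transport equation II: Vlasov--Maxwell system. arXiv:1804.06566.

\bibitem{WY} D.~Wei and S.~Yang. On the 3D relativistic Vlasov--Maxwell system with large Maxwell field. arXiv:2005.06130.

\bibitem{Wo} S.~Wollman. An existence and uniqueness theorem for the Vlasov--Maxwell system. {\em Comm. Pure Appl. Math.}, 37:457--462, 1984.

\end{thebibliography}

\end{document}
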